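# How Far One Coordinate Goes: Sharp Convergence Guarantees for Rotosolve in Variational Quantum Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many iterations and shots does Rotosolve need to reach an $\varepsilon$-stationary point? Let a circuit have $d$ parameters and an observable of spectral width $2\lambda$, and put $\gamma=d\lambda^2/\varepsilon^2$. Pramanik and Chandra state that $O(\gamma)$ iterations with $O(\gamma)$ shots each suffice. We show that this statement is false and determine the true worst case. Unless $\varepsilon$ is exponentially small in $d$, randomized Rotosolve needs $\Theta(\gamma)$ iterations and $\Theta(\gamma^2)$ shots per evaluation. At higher accuracy we improve the exponent: for fixed $d$, the optimal iteration count is $\Theta(\lambda/\varepsilon)$, uniformly over all circuits and without a Polyak-Łojasiewicz (PL) condition. One acceptance test per step retains these iteration bounds and lowers the shots per evaluation to $O(\gamma\log\gamma)$. Finally, cyclic Rotosolve can stay away from stationary points forever, even with exact evaluations.

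## I. Introduction

Variational Quantum Algorithms tune a parametrized circuit with a classical optimizer. Rotosolve [2]–[5] is a popular choice because it needs no step-size. The objective is a sinusoid in each parameter, so three evaluations locate a coordinate-wise minimizer.

Pramanik and Chandra [1] analyzed the version that selects coordinates at random. For evaluations of variance $\sigma^2$, their main theorem bounds the mean-squared gradient after $T$ iterations by $O(d\lambda^2/T)+d\sigma^2$. They conclude that Rotosolve matches Randomized Coordinate Descent (RCD) [6] in the worst case. They ask for sharper rates, for an analysis of variants, and whether pathological objectives exist.

Other work indicates that noise is more harmful than this bound suggests. Lai et al. [7] observed failures at low shot counts. Endo et al. [8] and Pedrielli et al. [9] studied the error of a noisy update perturbatively, and found that it grows along flat directions. Ai et al. [10] bounded the error of one update non-perturbatively and determined the cost of certifying an update. These works do not determine the worst-case complexity of the unmodified iteration, which is our subject.

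Section II lists our contributions, Section III fixes the setting, and Section IV describes the algorithm. Section V contains the convergence results, and Section VI concludes. All results are analytical.

## II. Main Contributions

1. We determine the worst-case complexity of randomized Rotosolve.
   - Its noise floor is $\Theta(d\lambda\sigma)$, not $O(d\sigma^2)$ [Theorems 1 and 5]. The lower bound holds for actual measurement statistics.
   - It needs $\Omega(\min\{d\lambda^2/\varepsilon^2,\ d\varphi^d\lambda/\varepsilon\})$ iterations even without noise, where $\varphi$ is the golden ratio [Theorem 4].
   - Hence its total shot complexity is $\Theta(d^3\lambda^6/\varepsilon^6)$ for $\varepsilon\ge\varphi^{-d}\lambda$, which is worse than that of RCD [Corollary 1].
2. We show that $d^{O(d)}\lambda/\varepsilon$ iterations suffice on every circuit [Theorem 2]. For fixed $d$, this replaces the $\varepsilon^{-2}$ of [1] by the optimal $\varepsilon^{-1}$.
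3. We show that a guarded update has the noise tolerance claimed in [1], up to a logarithm, together with both iteration bounds [Theorem 3].
4. We show that the PL inequality does not remove the error of order $\sigma$ [Theorem 6].
5. We give a four-parameter circuit on which cyclic Rotosolve fails from an open set of initial points [Theorem 7].

Theorem 1 is elementary, and we claim no priority for it. Reference [10] mentions a second analysis by the authors of [1], phrased in terms of coordinate-wise gains, which we have not seen.

## III. Problem-Setting and Assumptions

Let $d\ge2$ and $|\psi(\theta)\rangle=V_dU_d(\theta_d)\cdots V_1U_1(\theta_1)|\iota\rangle$. The $V_j$ are fixed unitaries, and $U_j(\theta_j)=e^{-i\theta_jP_j/2}$ for single-qubit Pauli matrices $P_j$.

**Problem.** Minimize $f(\theta)=\langle\psi(\theta)|H|\psi(\theta)\rangle$ over $\theta\in\mathbb R^d$.

An *instance* consists of a circuit, an observable and an initial point. We write $f_t=f(\theta^{(t)})$, $\nabla f_t=\nabla f(\theta^{(t)})$, $f^*=\min f$ and $\Delta=f_0-f^*$. The letters $c,C$ denote positive absolute constants.

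**Assumption 1 (Spectrum).** The eigenvalues of $H$ lie in an interval of length $2\lambda$. In particular, $\Delta\le2\lambda$.

**Assumption 2 (Oracle).** Given the past and the selected coordinate, the evaluation errors within an iteration are independent, have mean zero, and have variance at most $\sigma^2$.

Both assumptions are in force throughout.

**Definition 1 (Standard oracles).** The *Gaussian oracle* adds $\mathcal N(0,\sigma^2)$ noise, with $0<\sigma\le\lambda$. The *$n$-shot oracle* averages $n$ measurements of $H$, and we set $\sigma=\lambda/\sqrt n$ for it.

For either standard oracle, an error exceeds $s$ in absolute value with probability at most $2e^{-s^2/(2\sigma^2)}$. In the second case this is Hoeffding's inequality.

**Definition 2 (Stationarity).** A point is *$\varepsilon$-stationary* if $\|\nabla f\|\le\varepsilon$ there. Following [1], a run is *$\varepsilon$-stationary in mean square* if $\min_{t<T}\mathbb E\|\nabla f_t\|^2\le\varepsilon^2$.

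## IV. Overview of Rotosolve

Fix $\theta$ and $j$, and let $g=\partial_jf(\theta)$ and $h=\partial_j^2f(\theta)$. Put $\mathbf z=(h,-g)$ and $\mathbf u(\delta)=(\cos\delta,\sin\delta)$. The sinusoidal form of $f$ [2] reads

$$f(\theta+\delta e_j)-f(\theta)=g\sin\delta+h(1-\cos\delta)=\langle\mathbf z,\mathbf u(0)-\mathbf u(\delta)\rangle. \tag{1}$$

The *amplitude* $A=|\mathbf z|$ is at most $\lambda$. An exact minimizer $\delta^*$ satisfies $\mathbf z=A\mathbf u(\delta^*)$.

**Algorithm 1 (Rotosolve).** For $t=0,\dots,T-1$:

1. Draw $j$ uniformly from $[d]$.
2. Obtain estimates $\hat f_\circ$ at $\theta^{(t)}$ and $\hat f_\pm$ at $\theta^{(t)}\pm\frac\pi2e_j$.
3. Set $\hat g=(\hat f_+-\hat f_-)/2$, $\hat h=(\hat f_++\hat f_-)/2-\hat f_\circ$, $\hat{\mathbf z}=(\hat h,-\hat g)$ and $\hat A=|\hat{\mathbf z}|$.
4. Choose $\hat\delta$ with $\hat{\mathbf z}=\hat A\mathbf u(\hat\delta)$, taking $\hat\delta=0$ if $\hat A=0$.
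5. Set $\theta^{(t+1)}=\theta^{(t)}+\hat\delta e_j$.

This is the method described in [1]: each step minimizes the fitted sinusoid.

The error $\xi=\hat{\mathbf z}-\mathbf z$ has mean zero, and its norm is at most twice the largest evaluation error. Thus

$$\mathbb E|\xi|^2\le2\sigma^2,\qquad \Pr(|\xi|>r)\le6e^{-r^2/(8\sigma^2)}, \tag{2}$$

where the second bound is for standard oracles.

**Lemma 1 (Descent Lemma).** *Let $\eta\in[-\pi,\pi]$ equal $\hat\delta-\delta^*$ modulo $2\pi$. Then $f_{t+1}=f_t-G_t+X_t$, where the gain $G_t=A(1-\cos\delta^*)$ and the excess $X_t=A(1-\cos\eta)\ge0$ satisfy*

$$G_t\ge\frac{g^2}{2\lambda},\qquad \mathbb E[X_t\mid\theta^{(t)},j]\le\sqrt2\,\sigma,\qquad A|\eta|\le\pi|\xi|.$$

*Proof.* The identity follows from (1). Since $g^2=A^2(1-\cos\delta^*)(1+\cos\delta^*)\le2AG_t$, the first bound holds.

Write $\mathbf u^*=\mathbf u(\delta^*)$ and $\hat{\mathbf u}=\mathbf u(\hat\delta)$. As $\hat{\mathbf u}$ maximizes $\langle\hat{\mathbf z},\cdot\rangle$ on the unit circle,

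$$\tfrac A2|\hat{\mathbf u}-\mathbf u^*|^2=X_t=\langle\mathbf z,\mathbf u^*-\hat{\mathbf u}\rangle\le\langle\xi,\hat{\mathbf u}-\mathbf u^*\rangle.$$

Taking expectations gives $\mathbb EX_t\le\mathbb E|\xi|\le\sqrt2\sigma$, because $\mathbf u^*$ does not depend on $\xi$. The same display gives $A|\hat{\mathbf u}-\mathbf u^*|\le2|\xi|$. Finally, $|\hat{\mathbf u}-\mathbf u^*|\ge2|\eta|/\pi$. ∎

**Remark 1.** The proof of [1, Lemma 3] identifies $f_{t+1}$ with the minimum of the *fitted* sinusoid. With noise these differ, and the fitted minimum is biased downward [9]. Theorems 5 and 6 show that the resulting bounds themselves fail.

## V. Discussion on Convergence

### A. Iteration Complexity of Rotosolve

**Theorem 1 (Mean-square and PL bounds).** *Algorithm 1 satisfies the following.*

*(a) On every instance,*
$$\frac1T\sum_{t<T}\mathbb E\|\nabla f_t\|^2\le\frac{2d\lambda\Delta}{T}+2\sqrt2\,d\lambda\sigma.$$

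*(b) Suppose $\|\nabla f\|^2\ge2\mu(f-f^*)$ on $\{f-f^*\le D\}$, where $0<\mu\le d\lambda$. Let $E_T$ be the event that $\theta^{(0)},\dots,\theta^{(T)}$ all lie in this set. Then $\Pr(E_T^c)\le(\Delta+\sqrt2\sigma T)/D$, and*
$$\mathbb E[(f_T-f^*)1_{E_T}]\le\Big(1-\frac{\mu}{d\lambda}\Big)^T\Delta+\frac{\sqrt2\,d\lambda\sigma}{\mu}.$$

*Proof.* Averaging Lemma 1 over $j$ gives
$$\mathbb E[f_{t+1}\mid\theta^{(0)},\dots,\theta^{(t)}]\le f_t-\frac{\|\nabla f_t\|^2}{2d\lambda}+\sqrt2\sigma.$$
Summing over $t$ proves (a).

For (b), subtract $f^*$, multiply by $1_{E_t}$, apply the PL inequality and use $E_{t+1}\subseteq E_t$. Unrolling gives the displayed bound. The probability bound is Markov's inequality applied to $\max_{t\le T}(f_t-f^*)\le\Delta+\sum_{t<T}X_t$. ∎

**Key Observation.** Theorem 1(a) allows the gradient to have size $\varepsilon$ while the objective falls through its entire range. For a circuit with few parameters this cannot happen, because $f$ takes only a small set of values at points of small gradient.

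This is Yomdin's quantitative Sard phenomenon [11]. In a related vein, Josz [12] proved an asymptotic $o(1/T)$ gradient rate for gradient descent on a fixed definable function. We need a bound that is uniform over circuits and tolerates noisy steps of arbitrary length.

We use two published facts. Let $Z\subset\mathbb R^m$ be the zero set of a real polynomial of degree at most $p$, with $m,p\ge2$, and suppose $Z$ lies in a ball of radius $R$.

- The set $Z$ has at most $p(2p-1)^{m-1}$ connected components [13].
- Any two points in one component are joined by a path in $Z$ of length at most $R(Cp)^m$. This is a weaker form of the geodesic diameter bound of [14].

**Lemma 2 (Near-critical values).** *There is $K_d=d^{O(d)}$, depending only on $d$, such that for $0<r\le2\sqrt d\lambda$ the set*
$$S_r=\{f(\theta)-s:\ \|\nabla f(\theta)\|\le r,\ 0\le s\le r^2/(2\lambda)\}$$
*has Lebesgue measure at most $K_dr$.*

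*Proof.* In the variables $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$, the function $\|\nabla f\|^2$ is a polynomial $\Gamma$ of degree at most $2d$. Let $Z\subset\mathbb R^{2d+1}$ be the zero set of
$$\sum_j(c_j^2+s_j^2-1)^2+(\Gamma+r^2\tau^2-r^2)^2.$$
This polynomial has degree at most $4d$. The set $Z$ lies in the ball of radius $\sqrt{d+1}$ and projects onto the subset $\{\|\nabla f\|\le r\}$ of the torus.

Therefore $Z$ has at most $N=d^{O(d)}$ components, each of geodesic diameter at most $L=d^{O(d)}$. Along a path in $Z$, the function $f$ changes by at most $r$ times the length. Each component thus has as its image an interval of length at most $Lr$. Extending it downward adds $r^2/(2\lambda)\le\sqrt d\,r$. Take $K_d=N(L+\sqrt d)$. ∎

**Lemma 3 (Counting Lemma).** *Let $\kappa,\varepsilon>0$. Suppose random iterates satisfy $f_{t+1}\le f_t-D_t+Y_t$, where:*

- *$0\le D_t\le\|\nabla f_t\|^2/(2\lambda)$;*
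- *$\mathbb E[D_t\mid\theta^{(t)}]\ge\kappa\|\nabla f_t\|^2$ whenever $\|\nabla f_t\|>\varepsilon$;*
- *$Y_t\ge0$ and $\mathbb EY_t\le\beta$.*

*Then*
$$\frac1T\sum_{t<T}\Pr(\|\nabla f_t\|>\varepsilon)\le\frac4{\kappa\varepsilon^2}\Big(\frac{K_d\varepsilon}T+\frac\beta3\Big).$$

*Proof.* Let $r_k=2^k\varepsilon$. Summing over those $k\ge1$ with $r_k\le2\sqrt d\lambda$, define
$$\Phi(y)=\sum_k4^{-k}\,\mathrm{meas}\big(S_{r_k}\cap(-\infty,y]\big).$$
The function $\Phi$ is nondecreasing and $\frac13$-Lipschitz. By Lemma 2, $0\le\Phi\le K_d\varepsilon$. In particular,
$$\Phi(f_{t+1})\le\Phi(f_t-D_t)+Y_t/3.$$

Suppose $\|\nabla f_t\|\in(r_{k-1},r_k]$ for some $k\ge1$. This $k$ occurs in the sum, since $\|\nabla f\|\le\sqrt d\lambda$. Moreover, $[f_t-D_t,f_t]\subseteq S_{r_k}$. Hence $\Phi(f_t)-\Phi(f_t-D_t)\ge4^{-k}D_t$, whose conditional mean is at least $\kappa\varepsilon^2/4$. If instead $\|\nabla f_t\|\le\varepsilon$, this difference is still nonnegative. Consequently,
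$$\tfrac14\kappa\varepsilon^2\Pr(\|\nabla f_t\|>\varepsilon)\le\mathbb E[\Phi(f_t)-\Phi(f_{t+1})]+\beta/3.$$
Sum over $t$. ∎

**Theorem 2 (Convergence in $O(1/\varepsilon)$ iterations).** *On every instance and for every $\varepsilon>0$, Algorithm 1 satisfies*
$$\frac1T\sum_{t<T}\Pr(\|\nabla f_t\|>\varepsilon)\le\frac{8dK_d\lambda}{\varepsilon T}+\frac{4d\lambda\sigma}{\varepsilon^2}.$$
*In particular, if $\sigma\le\varepsilon^2/(24d\lambda)$ and $T\ge48dK_d\lambda/\varepsilon$, a uniformly chosen iterate is $\varepsilon$-stationary with probability at least $2/3$.*

*Proof.* By Lemma 1, Lemma 3 applies with $D_t=g^2/(2\lambda)$, $Y_t=X_t$, $\kappa=1/(2d\lambda)$ and $\beta=\sqrt2\sigma$. ∎

### B. Iteration Complexity of Guarded Rotosolve

The term $d\lambda\sigma$ comes from large moves that the data do not support. A single comparison removes them.

**Algorithm 2 (Guarded Rotosolve).** Put $\ell=\ln(2\lambda^2/\sigma^2)$ and $r=\sigma\sqrt{8\ell}$. Run Algorithm 1, but make the move only if
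$$\hat A\,|\mathbf u(\hat\delta)-\mathbf u(0)|\ge4r.$$
Otherwise keep the current point.

The test is a version of the direct certificate of Ai et al. [10]. It needs no step-size and no extra evaluation.

**Theorem 3 (Convergence of Guarded Rotosolve).** *With a standard oracle, Algorithm 2 satisfies*
$$\frac1T\sum_{t<T}\mathbb E\|\nabla f_t\|^2\le\frac{15d\lambda\Delta}{2T}+300\,d\sigma^2\ell.$$
*If $400\,d\sigma^2\ell\le\varepsilon^2$, it also satisfies*
$$\frac1T\sum_{t<T}\Pr(\|\nabla f_t\|>\varepsilon)\le\frac{60dK_d\lambda}{\varepsilon T}+\frac{180\,d\sigma^2}{\varepsilon^2}.$$

*Proof.* Let $s=|\mathbf u(\hat\delta)-\mathbf u(0)|$, and suppose first that $|\xi|\le r$. By (1), an accepted move changes $f$ by at most
$$-\hat As^2/2+rs\le-\hat As^2/4\le0.$$

Suppose in addition that $|g|\ge5r$. Then $\hat As\ge|\hat g|\ge\frac45|g|\ge4r$, so the move is accepted. Also $\hat A\le\lambda+r\le\frac65\lambda$. The decrease is therefore at least $(\hat As)^2/(4\hat A)\ge2g^2/(15\lambda)$.

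No move increases $f$ by more than $2\lambda$. So in all cases $f_{t+1}\le f_t-D_t+Y_t$, where
$$D_t=\frac{2g^2}{15\lambda}1_{\{|g|\ge5r\}},\qquad Y_t=3\lambda1_{\{|\xi|>r\}}.$$
By (2), $\mathbb EY_t\le9\sigma^2/\lambda$. Averaging over $j$ gives
$$\mathbb E[D_t\mid\theta^{(t)}]\ge\frac{2(\|\nabla f_t\|^2-25dr^2)}{15d\lambda}.$$

Telescoping, with $\ell\ge\ln2$, proves the first bound. For the second, $25dr^2\le\varepsilon^2/2$, so Lemma 3 applies with $\kappa=1/(15d\lambda)$. ∎

### C. Lower Bounds for Rotosolve

We *spread* a function of $m\le d$ variables over $d$ parameters as follows. Each variable becomes the sum of its own block of $B=\lfloor d/m\rfloor\ge d/(2m)$ parameters, and any remaining parameters are idle.

A Rotosolve step on a parameter is then the same step on its variable. Each variable is selected with probability $B/d\in[\frac1{2m},\frac1m]$. The squared gradient norm is multiplied by $B$.

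For an angle $\alpha$ and $\rho=\sin\alpha$, define the unit vectors
$$\mathbf p(x)=(\rho\cos x,\rho\sin x,\cos\alpha),\qquad \mathbf s(y,w)=(\cos y\sin w,\sin y,\cos y\cos w).$$

**Lemma 4 (Realization by circuits).** *The following functions, and their spread versions, are objectives of circuits as in Section III with $H^2=\lambda^2I$.*

*(a) $\sum_l\omega_l\prod_i\cos(L_{li}(\theta)+\beta_{li})$, where $\sum_l|\omega_l|\le\lambda$, and for each $l$ the linear forms $L_{li}$ have disjoint supports and coefficients in $\{0,\pm1\}$.*

*(b) $-\frac\lambda2\prod_i\langle\mathbf p(x_i),\mathbf s(y_i,w_i)\rangle$, with the $w_i$ either free or fixed at $0$.*

*Proof.* (a) Add two cancelling constant terms so that $\sum_l|\omega_l|=\lambda$. Prepare an index register in $\sum_l\sqrt{|\omega_l|/\lambda}\,|l\rangle$ and a work qubit in $|0\rangle$. For each pair $(l,i)$, prepare a qubit in $(|0\rangle+e^{i\beta_{li}}|1\rangle)/\sqrt2$.

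For each parameter $\theta_j$, do the following. Controlled on $l$, swap the qubit $(l,i)$ whose form contains $\theta_j$, if there is one, into the work position. Flip it by $X$ if the coefficient is $-1$. Apply $e^{-i\theta_jZ/2}$ to the work qubit, and undo the controlled operations.

In branch $l$, qubit $(l,i)$ ends with $\langle X\rangle=\cos(L_{li}+\beta_{li})$. Measure $H=\lambda\sum_l\operatorname{sgn}(\omega_l)|l\rangle\langle l|\otimes\prod_iX_{li}$, extended by $\lambda I$ on unused index states.

(b) Start qubit $i$ with Bloch vector $\mathbf p(0)$. Rotate it about $Z$ by $x_i$, about $Y$ by $-w_i$, and about $X$ by $y_i$. It then has $\langle Z\rangle=\langle\mathbf p(x_i),\mathbf s(y_i,w_i)\rangle$. Add an ancilla with $\langle Z\rangle=-\frac12$, and measure $\lambda Z\otimes\cdots\otimes Z$.

To spread a variable, split its rotation into consecutive rotations about the same axis. Idle parameters act on a spare qubit. ∎

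Our first hard instance is an exponentially long valley. It is in the spirit of Nesterov's Chebyshev–Rosenbrock function [15], but has bounded range and a single frequency in each parameter.

**Theorem 4 (Iteration lower bound).** *Let $0<\varepsilon\le2^{-11}\sqrt d\lambda$ and*
$$T_*=\min\{d\lambda^2/\varepsilon^2,\ d\varphi^d\lambda/\varepsilon\}.$$
*There is an instance on which Algorithm 1, with any oracle obeying Assumption 2, satisfies*
$$\Pr\Big(\min_{t\le T}\|\nabla f_t\|<2\varepsilon\Big)\le C\,\frac T{T_*}\Big(1+\frac{d\lambda\sigma}{\varepsilon^2}\Big).$$

*Proof.* *Construction.* Let $v_0=v_1=1$ and $v_i=v_{i-1}+v_{i-2}$. Put $M_k=(k+1)v_k^2$, so that $M_1=2$ and $M_{k+1}\le6M_k$. With $\gamma=d\lambda^2/\varepsilon^2$, take the largest $k\in\{1,\dots,d-1\}$ for which $M_k\le2^{-20}\gamma$. Set $a=32\sqrt{M_k/\gamma}\le\frac1{32}$.

For variables $x_0,\dots,x_k$, and with $x_{-1}=0$, define
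$$q_i=x_i-x_{i-1}-x_{i-2}\quad(1\le i\le k),\qquad Q_l=\prod_{i\equiv l\ (\mathrm{mod}\ 3)}\cos q_i,$$
$$W=\sum_{l=0}^2(1-Q_l),\qquad F=W+a\sin x_0.$$
Each variable occurs at most once in each $Q_l$, and it occurs in at least one of them. Let $f$ be the spread version of $\frac\lambda4(F-3)$, which Lemma 4(a) realizes. Start at $x=0$.

*Geometry.* We use $\sum_{i\le k}v_i^2=v_kv_{k+1}\le2v_k^2$.

(i) Every $q_i$ is constant in the direction $v=(v_0,\dots,v_k)$, so $\langle v,\nabla F\rangle=a\cos x_0$. Hence $\|\nabla F\|^2\ge a^2\cos^2x_0/(2v_k^2)$.

(ii) Solving the recurrence gives $x_k=v_kx_0+\sum_{i=1}^kv_{k-i}q_i$. By Cauchy–Schwarz, $|x_0|\le|x_k|/v_k+\|q\|$.

(iii) If $\|q\|\le1$, then $W\ge\|q\|^2/3$. This follows from $\cos s\le e^{-s^2/2}$ for $|s|\le1$ and $1-e^{-s/2}\ge s/3$ on $[0,1]$.

(iv) If $W\le\frac1{16}$, then every $Q_l\ge\frac{15}{16}$. So $\partial_j^2F\ge\frac{15}{16}-a\ge\frac34$ for all $j$, and every amplitude of $F$ is at least $\frac34$.

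*Dynamics.* Measure gains and excesses in the units of $F$. Let $X=\sum_{t<T}X_t$, and let $N$ count the updates of $x_k$. Suppose that
$$X\le a\quad\text{and}\quad N\le v_k^2/(160a). \tag{3}$$
Then $F\le a$ at all iterates up to time $T$.

Steps matter only modulo $2\pi$. We may therefore represent each non-idle step as a move by $\delta^*\in[-\pi,\pi]$ followed by a move by $\eta\in[-\pi,\pi]$. The function $F$ decreases along the first segment and increases along the second. Thus $F\le a$, and so $W\le2a\le\frac1{16}$, along the entire continuous path. By (iii), $\|q\|$ never reaches $1$, and hence $\|q\|\le\sqrt{6a}<0.44$ throughout.

Since $F\ge-a$, we have $\sum_tG_t\le a+X\le2a$. By (iv) and $1-\cos s\ge s^2/5$ on $[-\pi,\pi]$, the non-idle steps satisfy
$$\sum_t(\delta_t^*+\eta_t)^2\le\tfrac{40}3\sum_t(G_t+X_t)\le40a.$$
Cauchy–Schwarz now gives $|x_k|\le\sqrt{40aN}\le v_k/2$ at every iterate. By (ii), $|x_0|<1$, so $\cos x_0>\frac12$. By (i), for all $t\le T$,
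$$\|\nabla f_t\|^2\ge\frac d{2(k+1)}\cdot\frac{\lambda^2}{16}\cdot\frac{a^2}{8v_k^2}=4\varepsilon^2.$$

*Probability.* We have $\mathbb EN\le T/(k+1)$, and Lemma 1 gives $\mathbb EX\le4\sqrt2\,\sigma T/\lambda$. By Markov's inequality, (3) fails with probability at most
$$\frac{5120\,T}{\sqrt{M_k\gamma}}\Big(1+\frac{d\lambda\sigma}{\varepsilon^2}\Big).$$
If $k<d-1$, maximality of $k$ gives $\sqrt{M_k\gamma}\ge2^{-12}\gamma$. If $k=d-1$, then $\sqrt{M_k\gamma}=dv_{d-1}\lambda/\varepsilon\ge d\varphi^{d-2}\lambda/\varepsilon$. In both cases $\sqrt{M_k\gamma}\ge cT_*$. ∎

We now turn to noise. A coordinate whose amplitude is below $\sigma$ receives a random kick of constant size.

**Lemma 5 (Flat coordinates).** *Use a standard oracle, and suppose $H^2=\lambda^2I$ and $|f|\le\lambda/2$ everywhere. If the selected coordinate has $A\le\sigma/24$, then for each $x\in\mathbb R$ and each choice of sign,*
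$$\Pr\big(\pm\sin(x+\hat\delta)\ge\tfrac1{360}\big)\ge\tfrac1{96}.$$

*Proof.* A shot with mean $b\lambda$, where $|b|\le\frac12$, has variance $\lambda^2(1-b^2)$ and kurtosis $(1+3b^2)/(1-b^2)\le3$. Kurtosis at most $3$ is preserved by linear combinations of independent centered variables. So for both oracles, the three errors have variance at least $3\sigma^2/4$ and kurtosis at most $3$.

Let $\nu=\pm(\sin x,\cos x)$ and $Z=\langle\nu,\xi\rangle$. The coefficients of the three errors in $Z$ have squared sum $\frac32\sin^2x+\frac12\cos^2x\ge\frac12$. Hence $s^2:=\mathbb EZ^2\ge3\sigma^2/8$ and $\mathbb EZ^4\le3s^4$.

Hölder's inequality gives $\mathbb E|Z|\ge s/\sqrt3$, so $\mathbb EZ_+\ge s/(2\sqrt3)$. The Paley–Zygmund inequality for $Z_+$ then gives $\Pr(Z\ge\sigma/12)\ge\frac1{48}$. By (2), $\Pr(|\xi|>14\sigma)\le\frac1{98}$.

With probability at least $\frac1{96}$, therefore, $\langle\nu,\hat{\mathbf z}\rangle\ge\sigma/24$ and $\hat A\le15\sigma$. It remains to note that $\pm\sin(x+\hat\delta)=\langle\nu,\hat{\mathbf z}\rangle/\hat A$. ∎

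In the next two proofs, $\rho=\sin\alpha=\sqrt{\sigma/(24\lambda)}<0.205$ and $0<\alpha<\pi/2$.

**Theorem 5 (Noise floor).** *Run Algorithm 1 with a standard oracle.*

*(a) There is an instance such that, for every $t\ge0$,*
$$\Pr(\|\nabla f_t\|^2\ge c\,d\lambda\sigma)\ge\tfrac1{192}.$$

*(b) There is an instance such that, for every $T$,*
$$\Pr\Big(\min_{t\le T}\|\nabla f_t\|^2\ge c\,d\lambda\sigma\Big)\ge1-7(T+1)e^{-c\min\{d,\lambda/\sigma\}}.$$

*Proof.* *Construction.* Let
$$F(x,y)=\langle\mathbf p(x),\mathbf s(y,0)\rangle=\cos\alpha\cos y+\rho\sin x\sin y.$$
For $1\le k\le d/2$, spread $-\frac\lambda2\prod_{i=1}^kF(x_i,y_i)$ over $d$ parameters, as in Lemma 4(b). Start at $x_i=\pi/2$, $y_i=0$.

Call pair $i$ *rough* if $|\partial_yF(x_i,y_i)|\ge\rho/400$, where
$$\partial_yF=-\cos\alpha\sin y+\rho\sin x\cos y.$$
Initially all pairs are rough.

*One step.* From any state, a step on $x_i$ leaves pair $i$ rough with probability at least $\frac1{96}$. There are two cases.

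- If $|\sin y_i|\ge2\rho$, then $|\partial_yF|\ge2\rho\cos\alpha-\rho\ge\rho/400$ for every $x_i$.
- Otherwise $|\cos y_i|\ge0.9$. Since $|F|\le1$, the amplitude of $x_i$ is at most $\frac\lambda2\rho|\sin y_i|\le\sigma/24$. Apply Lemma 5 with the sign for which the two terms of $\partial_yF$ do not cancel.

*Number of rough pairs.* Fix $t$, and condition on which pair, if any, is selected at each earlier step. Pairs never selected are rough. Consider the other pairs in the order of their last selection.

Given everything before it, the last step on pair $i$ acts on $x_i$ with probability $\frac12$. It therefore leaves the pair rough with probability at least $\frac1{192}$, and the pair does not change again before time $t$. So the number $R_t$ of rough pairs stochastically dominates $\mathrm{Bin}(k,\frac1{192})$. Moreover,
$$\|\nabla f_t\|^2\ge\frac d{4k}\cdot\frac{\lambda^2}4\cdot\frac{\rho^2R_t}{400^2}\cdot\min_i\prod_{l\ne i}F(x_l,y_l)^2. \tag{4}$$
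For $k=1$ the product is empty, which proves (a).

*Proof of (b).* Take $k=\min\{\lfloor d/2\rfloor,\lfloor\lambda/\sigma\rfloor\}$. Since $\alpha\le\pi\rho/2$, we have $k\alpha^2\le\frac19$.

Suppose all $|y_l|\le2\alpha$ modulo $2\pi$. Then $F(x_l,y_l)\ge\cos3\alpha\ge1-\frac92\alpha^2$, so each product $\prod_{l\ne i}F(x_l,y_l)$ is at least $\frac12$. The variable $y_i$ then has amplitude at least $\frac\lambda4\cos\alpha\ge\lambda/5$. Its exact minimizer is $\arctan(\tan\alpha\sin x_i)\in[-\alpha,\alpha]$.

By Lemma 1, a step preserves these bounds on the $y_l$ whenever $|\xi|\le\rho\lambda/16$. By (2), this condition fails with probability at most $6e^{-c\lambda/\sigma}$. A Chernoff bound gives $\Pr(R_t<k/384)\le e^{-k/1536}$. A union bound over $t\le T$, together with (4), proves (b). ∎

Part (a) gives $\min_t\mathbb E\|\nabla f_t\|^2\ge c\,d\lambda\sigma$. This contradicts [1, Theorem 1] when $\sigma/\lambda$ is small and $T$ is large. Part (b) shows that returning the best iterate does not help, for exponentially many steps.

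**Theorem 6 (Noise floor under the PL inequality).** *Let $d\ge3$, and use a standard oracle. There is an instance that starts at a global minimizer and satisfies the hypothesis of Theorem 1(b) with $\mu=d\lambda/30$ and $D=\lambda/20$, on which Algorithm 1 has $\Pr(f_t-f^*\ge c\sigma)\ge c$ for every $t\ge1$.*

*Proof.* Let $F=\langle\mathbf p(x),\mathbf s(y,w)\rangle$, and spread $-\frac\lambda2F$ with $B\ge d/6$. The vector $\mathbf s$ ranges over the whole sphere, so
$$f-f^*=\tfrac\lambda2(1-F)=\tfrac\lambda4|\mathbf p-\mathbf s|^2.$$

If $f-f^*\le\lambda/20$, then $F\ge0.9$ and $|\sin y|\le\rho+\sqrt{0.2}$, so $\cos^2y\ge\frac12$. The tangent vectors $\partial_y\mathbf s$ and $\partial_w\mathbf s$ are orthogonal, with lengths $1$ and $|\cos y|$. Hence
$$\|\nabla F\|^2\ge\cos^2y\,(1-F^2)\ge0.9(1-F).$$
It follows that $\|\nabla f\|^2\ge0.45B\lambda(f-f^*)$, which gives the stated $\mu$.

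Each step acts on $x$ with probability at least $\frac16$. Let $b$ be the length of the first two components of $\mathbf s$. If $b\ge2\rho$, then $|\mathbf p-\mathbf s|\ge\rho$ for every $x$. Otherwise the amplitude of $x$ is $\frac\lambda2\rho b\le\sigma/24$. Lemma 5 then gives $|\rho\sin x-\sin y|\ge\rho/360$ after the step, with probability at least $\frac1{96}$. In either case $f-f^*\ge c\lambda\rho^2=c\sigma/24$. ∎

**Remark 2.** At $t=1$ on this instance, [1, Lemma 3] would give $\mathbb E[f_1-f^*]=O(\sigma^2/\lambda)$, so that lemma is false. The proof of [1, Theorem 2] uses only that lemma and the PL inequality, and its conclusion fails under this inequality. Our instance does not satisfy the stronger coordinate-wise inequality that [1] also assumes.

### D. Cyclic Rotosolve

The original algorithm [2] sweeps through the coordinates in a fixed order. Powell [16] showed that cyclic minimization can fail for general smooth functions. The sinusoidal structure does not prevent this.

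**Theorem 7 (Failure of cyclic Rotosolve).** *For every $d\ge4$, there are a circuit and a nonempty open set of initial points with the following property. With exact evaluations, every cyclic update has a unique minimizer modulo $2\pi$, yet $\|\nabla f_t\|\ge\lambda/20$ for all $t\ge0$.*

*Proof.* Let $d=4$, with update order $u,x,v,y$. Put $p=(1+\cos x\cos y)/2$ and $f=\lambda F/4$, where
$$F=-\sin u\sin v+p(\sin v-\cos u)+(1-p)(\sin u-\cos v).$$
With $S(s)=\sin s+\cos s$, the part of $F$ that depends on $x,y$ is
$$\tfrac12\cos x\cos y\,(S(v)-S(u)).$$
Written as in Lemma 4(a), $F$ has total weight $1+2\sqrt2<4$, so $f$ is realized by a circuit.

Suppose a sweep begins with $x,y\in\{0,\pi\}$, $p=1$ and $u,v\in(0,\pi/4)$. Since $S$ is increasing on $[0,\pi/4]$, the four unique updates are as follows.

1. The variable $u$ becomes $u'=\arctan(\sin v)\in(0,v)$.
2. As $S(v)>S(u')$, the variable $x$ moves by $\pi$, and $p$ becomes $0$.
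3. The variable $v$ becomes $v'=\arctan(\sin u')\in(0,u')$.
4. As $S(v')<S(u')$, the variable $y$ moves by $\pi$, and $p$ returns to $1$.

The hypothesis therefore holds again at the next sweep. Whenever $p=1$, we have $\partial_vF=\cos v(1-\sin u)>\frac15$. Whenever $p=0$, we have $\partial_uF=\cos u(1-\sin v)>\frac15$. This proves the claim for the initial point $(\frac12,0,\frac14,0)$.

The first four updates have positive amplitudes, so they depend continuously on the initial point. For nearby initial points, the strict gradient bound persists during the first sweep. Since $F$ depends on $x,y$ only through $\cos x\cos y$, that sweep places both exactly in $\{0,\pi\}$. By continuity it ends with $p=1$ and $u,v\in(0,\pi/4)$, and the argument above applies from then on.

For $d>4$, replace $u$ by a sum of $d-3$ consecutively updated parameters. ∎

### E. Comparison of Convergence Rates

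**Corollary 1 (Sharp complexity of Rotosolve).** *Let $\varphi^{-d}\lambda\le\varepsilon\le2^{-11}\sqrt d\lambda$ and $\gamma=d\lambda^2/\varepsilon^2$. Run Algorithm 1 for $T$ iterations with $n$ shots per evaluation. The run is $\varepsilon$-stationary in mean square on every instance if $T\ge C\gamma$ and $n\ge C\gamma^2$, and only if $T\ge c\gamma$ and $n\ge c\gamma^2$.*

*Proof.* Sufficiency is Theorem 1(a) with $\sigma=\lambda/\sqrt n$.

For necessity, Theorem 5(a) forces $d\lambda\sigma\le C\varepsilon^2$, that is, $n\ge c\gamma^2$. In the stated range $T_*=\gamma$. If $T<c\gamma$ for a small enough $c$, Theorem 4 gives $\min_{t\le T}\|\nabla f_t\|\ge2\varepsilon$ with probability at least $\frac12$. Then $\mathbb E\|\nabla f_t\|^2\ge2\varepsilon^2$ for all $t\le T$. ∎

In this range of $\varepsilon$, the methods compare as follows.

| Method | Iterations | Shots per evaluation | Total shots |
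|---|---|---|---|
| Rotosolve (Corollary 1) | $\Theta(\gamma)$ | $\Theta(\gamma^2)$ | $\Theta(\gamma^3)$ |
| Guarded Rotosolve (Theorem 3) | $O(\gamma)$ | $O(\gamma\log\gamma)$ | $O(\gamma^2\log\gamma)$ |
| RCD ([1, Theorem 3]) | $O(\gamma)$ | $O(\gamma)$ | $O(\gamma^2)$ |

Unmodified Rotosolve thus needs at least a factor of order $\gamma$ more shots than RCD in the worst case. The guard closes this gap up to a logarithm.

For $\varepsilon<\varphi^{-d}\lambda$, the iteration count changes exponent. Suppose $\varepsilon\le2^{-11}\sqrt d\lambda$ and $\sigma\le\varepsilon^2/(24d\lambda)$, and ask that a uniformly chosen iterate be $\varepsilon$-stationary with probability $2/3$. By Theorems 2 and 4, the worst-case number of iterations lies between
$$c\,d\varphi^d\,\frac\lambda\varepsilon\qquad\text{and}\qquad d^{O(d)}\,\frac\lambda\varepsilon.$$
So the exponent of $1/\varepsilon$ is exactly $1$, and a prefactor at least exponential in $d$ is unavoidable.

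## VI. Conclusions

We determined the worst-case iteration and shot complexity of randomized Rotosolve, up to absolute constants, for all accuracies that are not exponentially small in $d$. For fixed $d$, we improved the iteration bound from $\varepsilon^{-2}$ to the optimal $\varepsilon^{-1}$. We also showed that two design choices matter: without an acceptance test the noise floor is linear in $\sigma$, and with a cyclic order the method need not converge.

The lower bounds use instances tailored to $\varepsilon$ or $\sigma$ and a fixed number of shots per evaluation. They do not describe typical circuits or adaptive shot schedules. It remains open to close the gap between $\varphi^d$ and $d^{O(d)}$, and to extend the analysis to generators with several frequencies.
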